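# A short self-contained proof that triangle-free L-graphs are O(log log n)-colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walczak proved that triangle-free intersection graphs of $n$ L-shapes have chromatic number $O(\log\log n)$. His proof relies on four earlier coloring theorems for curves and frames. We give a short direct proof whose only outside ingredient is the five color theorem.

## 1. Introduction

An *L-shape* consists of a horizontal and a vertical segment, joined at the left end of the former and the bottom end of the latter. An *L-graph* is the intersection graph of a finite family of L-shapes.

McGuinness's work [4] implies that triangle-free L-graphs on $n$ vertices have chromatic number $O(\log n)$. Pawlik et al. [7] constructed examples that need $\Omega(\log\log n)$ colors. Walczak [9] proved the matching upper bound, which we reprove with an explicit, unoptimized constant.

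**Theorem.** *Every triangle-free L-graph on $n$ vertices has chromatic number at most*
$$1\,650\,000\,\bigl(1+\log_2\lceil\log_2 2n\rceil\bigr)=O(\log\log n).$$

To our knowledge, the proof in [9] is the only previous one. It combines a seven-step geometric reduction with four substantial theorems:

- the $O(\log\log n)$ bound for triangle-free directed frame graphs, a subclass of the L-graphs (Krawczyk, Pawlik and Walczak [3]);
- a constant bound for grounded curves (McGuinness [5]);
- a reduction to second neighborhoods (McGuinness [6]);
- a constant bound for $LR$-families of curves (Rok and Walczak [8]).

**What is new.** The proof below uses none of these theorems, nor [4], nor any lemma of [9]. It needs no frames, on-line coloring or heavy-light decomposition. The five color theorem is used in one place, and the easy six color bound would serve at the cost of a larger constant.

The starting point is Lemma 1: at the cost of a factor of two, we may assume that the shapes crossing any one vertical arm have their corners on an increasing chain. In such a family, the shapes in a vertical strip that are crossed by horizontal arms leaving the strip have bounded chromatic number (Lemma 6). We apply this at each of the $O(\log n)$ length scales, and we show that the scales can share $O(\log\log n)$ palettes.

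**Borrowed ideas.** The contraction to a planar graph in Lemma 2 follows Rok and Walczak [8], who trace it to [5] and related work. Lemma 3 combines breadth-first layering, as used by Gyárfás [2] for circle graphs, with standard properties of perfect elimination orders [1]. Both lemmas are proved in full. Obtaining $\log\log n$ as the logarithm of a number of levels is in the spirit of [3].

## 2. Reduction to tidy families

We apply graph terminology to a family of L-shapes through its intersection graph. An L-shape $a$ has corner $(x_a,y_a)$, right end $(r_a,y_a)$ and top end $(x_a,t_a)$. Two shapes meet exactly when they can be named $a,b$ so that $x_a\le x_b\le r_a$ and $y_b\le y_a\le t_b$.

We assume that all the numbers $x_a,r_a$ are distinct, and that all the numbers $y_a,t_a$ are distinct. To arrange this without changing the graph, first lengthen all arms slightly. Then list the shapes in nondecreasing order of $x_a-y_a$, and translate the $i$-th by $(i\varepsilon,-i\varepsilon)$ for a sufficiently small $\varepsilon>0$.

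Write $a\to b$ if the horizontal arm of $a$ crosses the vertical arm of $b$:
$$a\to b\quad\Longleftrightarrow\quad x_a<x_b<r_a\ \text{ and }\ y_b<y_a<t_b .$$
In this case $a$ is an *in-neighbor* of $b$, and $b$ is an *out-neighbor* of $a$. Reflection in the line $y=x$ preserves the graph, reverses all arrows, and exchanges $r$ and $t$.

We say that $a$ is *older* than $b$ if $x_a<x_b$, and *lower* than $b$ if $y_a<y_b$. A set of shapes is *increasing* if, of any two of its members, the older one is the lower one. Increasing sets are independent.

A family is **tidy** if the in-neighbors of each member form an increasing set. Subfamilies of tidy families are tidy. Tidy families are triangle-free, because the youngest member of a triangle would have two adjacent in-neighbors.

**Lemma 1.** *Every triangle-free family is the union of a tidy family and a family whose reflection is tidy.*

*Proof.* First, a triangle-free family in which $b\to c$ always implies $t_c<t_b$ is tidy. Otherwise there are $a\to w$ and $a'\to w$ with $x_a<x_{a'}$ and $y_{a'}<y_a$. Then $x_a<x_{a'}<x_w<r_a$ and $y_{a'}<y_a<t_w<t_{a'}$, so $a\to a'$, giving a triangle.

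Let $A$ consist of the members $b$ such that $t_c<t_b$ for every out-neighbor $c$ of $b$. By the above, $A$ is tidy.

Now let $a\to b$ with $b\notin A$, and choose $c$ with $b\to c$ and $t_c>t_b$. If $r_b<r_a$, then
$$x_a<x_b<x_c<r_b<r_a\quad\text{and}\quad y_c<y_b<y_a<t_b<t_c,$$
so $a\to c$, giving a triangle. Hence $r_a<r_b$. The first paragraph therefore applies to the reflection of the complement of $A$. ∎

## 3. Two coloring tools

**Lemma 2.** *Let a family $L$ be partitioned into $k$-colorable parts. Suppose that the in-neighbors of each member lie in a single part. Then $\chi(L)\le5k$. By reflection, the same holds with out-neighbors in place of in-neighbors.*

*Proof.* Color each part properly with $1,\dots,k$, and treat the $k$ color classes separately. It then suffices to prove $\chi(L)\le5$ when the parts are independent.

Remove from each shape $b$ a tiny piece around its corner, leaving disjoint horizontal and vertical segments $h(b)$ and $v(b)$. Call the connected components of the union of all these segments *blocks*. Horizontal segments that cross a common vertical segment come from the same part. Hence all horizontal segments in a block come from the same part.

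Contract each block to a vertex, regard the removed corner pieces as edges, and delete loops. The resulting graph is planar, so it has a proper $5$-coloring. Give each shape $b$ the color of the block containing $h(b)$.

Suppose $a\to b$. Then $a$ and $b$ are in different parts, so $h(a)$ and $h(b)$ are in different blocks. The block of $h(a)$ contains $v(b)$, so the corner piece of $b$ joins these two blocks. Thus $a$ and $b$ get different colors. ∎

Call two distinct members of a family *siblings* if they have a common in-neighbor in that family. Given a linear order $\prec$ on the family, call a subfamily $C$ with last member $z$ a *cluster* if, for every $b\in C$:

- $b$ has a sibling that comes after $z$; and
- there is a sequence $b=b_0\prec b_1\prec\dots\prec b_m=z$, with $m\ge0$, in which consecutive terms are siblings.

**Lemma 3.** *Let $\prec$ be a linear order on a family $L$ such that*

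$(*)$ *for every $b$, the siblings of $b$ that come after $b$ are pairwise siblings.*

*If every cluster is $k$-colorable, where $k\ge1$, then $\chi(L)\le10k$.*

*Proof.* Let $H$ be the graph on $L$ that joins siblings. By $(*)$, no inner vertex of an induced path in $H$ precedes both of its neighbors on the path. So an induced path that ends at its $\prec$-last vertex is ascending.

Let $d(b)$ be the distance in $H$ from $b$ to the last vertex of its component. Then
$$d(b')\le d(b)\quad\text{whenever $b\prec b'$ are siblings.}\tag{1}$$
Indeed, a shortest path from $b$ to that last vertex is ascending, so by $(*)$ its second vertex is $b'$ or a sibling of $b'$.

Partition $L$ into the components of the graphs $H[\{b:d(b)=i\}]$ for $i\ge0$. The parts with $i=0$ are singletons. We show that every other part $C$ is a cluster.

Let $z$ be the last member of $C$, and let $b\in C$. A shortest path $b=b_0,\dots,b_m=z$ in $H[C]$ is ascending. Choose a sibling $s$ of $b$ with $d(s)=d(b)-1$. If $s$ is a sibling of $b_j$, then $b_j\prec s$ by (1). If moreover $j<m$, then $s$ is a sibling of $b_{j+1}$ by $(*)$. Induction gives $z\prec s$, so $C$ is a cluster.

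Thus every part is $k$-colorable. The out-neighbors of any member form a clique in $H$. So those with even $d$ lie in a single part, and so do those with odd $d$. Apply Lemma 2 separately to the members with even $d$ and to the members with odd $d$. ∎

## 4. Three constant bounds for tidy families

The *column at $x$* lists the members $a$ with $x_a\le x\le r_a$, from lowest to highest. A *stack* is an increasing set of consecutive members of a column. In a tidy family, the in-neighbors of $b$, if there are any, form a stack starting immediately above $b$ in the column at $x_b$.

A subfamily $P$ is *closed* if, in every stack, all members above a member of $P$ also belong to $P$.

**Lemma 4.** *Let $P$ be a closed subfamily of a tidy family $L$. If every member of $P$ has an in-neighbor in $L\setminus P$, then $\chi(P)\le50$.*

*Proof.* Extend the vertical arm of each $b$ so that its in-neighbors form the longest stack starting immediately above $b$ in the column at $x_b$. This only adds edges, keeps the family tidy, and changes no column. The hypotheses therefore still hold.

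**Claim.** *Let $a,e,b,b'\in P$ satisfy $a\to b$, $a\to b'$, $e\to b$ and $x_b<x_{b'}<r_e$. Then $e\to b'$.*

We may assume $a\ne e$. Let $Y$ be the closed interval with endpoints $y_a$ and $y_e$, and let $S$ be the set of in-neighbors $c$ of $b$ with $y_c\in Y$. Then $S$ is a stack whose lowest member is $a$ or $e$, so $S\subseteq P$.

Suppose some $u\in L$ has its corner in $(x_b,x_{b'}]\times Y$, and take the oldest such $u$. The column at $x_u$ contains $a$ and $e$, and all its members between them, except $u$, belong to $S$. In particular, the members immediately below and above $u$ are in $S$. The one below is older than $u$, so $u\in P$ by closedness. The in-neighbors of $u$ form a stack starting with the one above, so they all lie in $P$. This contradicts the hypothesis.

So that rectangle contains no corner. It follows that $b'$ is lower than both $a$ and $e$. It also follows that the members of the column at $x_{b'}$ between $a$ and $e$, inclusive, all belong to $S$, and hence form a stack. Since $a\to b'$ and the stack of in-neighbors of $b'$ is maximal, we get $e\to b'$. This proves the claim.

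Order the family $P$ from oldest to youngest. Suppose $b\prec b'\prec b''$, where $b'$ and $b''$ are siblings of $b$ in $P$. By the claim, a common in-neighbor in $P$ of $b$ and $b''$ is also an in-neighbor of $b'$. So $(*)$ holds. By Lemma 3, it suffices to $5$-color each cluster $C$ of $P$.

Let $z$ be the youngest member of $C$, and let $b\in C$. Since $b$ has a sibling younger than $z$, it has an in-neighbor $e\in P$ with $r_e>x_z$. Applying the claim along the sequence $b=b_0\prec\dots\prec b_m=z$ gives $e\to z$.

We can therefore define $c(b)$ as the lowest in-neighbor of $z$ that is higher than $b$. The in-neighbors of $z$ form an increasing set, so
$$y_b<y_{c(b)}\le y_e<t_b\quad\text{and}\quad x_{c(b)}\le x_e<x_b\le x_z<r_{c(b)}.$$
Thus $c(b)\to b$. Partition $C$ according to the value of $c$. The parts are independent, because $L$ is triangle-free.

Finally, let $a,a'\in C$ be in-neighbors of $b\in C$, with $y_a<y_{a'}$. If $c(a)\ne c(a')$, then
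$$y_b<y_a<y_{c(a)}\le y_{a'}<t_b\quad\text{and}\quad x_{c(a)}<x_a<x_b\le x_z<r_{c(a)}.$$
So $c(a)\to b$, and $c(a),a,b$ form a triangle. Hence $c(a)=c(a')$, and Lemma 2 gives $\chi(C)\le5$. ∎

**Lemma 5.** *If $L$ is tidy and the out-neighbors of each member also form an increasing set, then $\chi(L)\le500$.*

*Proof.* This time, order $L$ from youngest to oldest. Let $b'$ be an older sibling of $b$, with common in-neighbor $a$, and let $e$ be the lowest in-neighbor of $b$. The hypotheses give
$$x_e\le x_a<x_{b'}<x_b<r_e\quad\text{and}\quad y_{b'}<y_b<y_e\le y_a<t_{b'}.$$
So $e\to b'$. Thus all older siblings of $b$ share the in-neighbor $e$, and $(*)$ holds.

Let $C$ be a cluster, and let $W$ consist of the members of $L$ older than every member of $C$. Each $b\in C$ has a sibling in $W$. Their common in-neighbor is older still, so it is in $W$ too. Also, $C$ is closed in the tidy family $C\cup W$, because higher members of a stack are younger. Lemma 4 gives $\chi(C)\le50$, and Lemma 3 completes the proof. ∎

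**Lemma 6.** *Let $L$ be tidy and let $I$ be an interval. Call $a\in L$ long if $[x_a,r_a]\not\subseteq I$. Let $F\subseteq L$, and suppose that every $b\in F$ has $x_b\in I$ and either is long or has a long in-neighbor in $L$. Then $\chi(F)\le550$.*

*Proof.* Discard the members of $L$ that are neither long nor in $F$. Let $P$ consist of those $u\in L$ for which there are $a,w\in F$ with
$$a\to w,\qquad x_a<x_u<x_w,\qquad y_w<y_u<y_a.\tag{2}$$
In this situation $r_u<x_w$. Otherwise $u$ and $a$ would be in-neighbors of $w$ that violate tidiness. So $[x_u,r_u]\subseteq(x_a,x_w)\subseteq I$, and no member of $P$ is long. Consequently $P\subseteq F$, and every member of $P$ has an in-neighbor outside $P$.

To see that $P$ is closed, let $u$ satisfy (2), and let $u'$ be immediately above $u$ in a stack. The column containing this stack also contains $a$, somewhere above $u$. Since $a$ is older than $u$ and $u'$ is younger, $u'\ne a$. Hence $y_u<y_{u'}<y_a$. Also $x_u<x_{u'}\le r_u<x_w$. So $u'$ satisfies (2) with the same $a$ and $w$.

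Lemma 4 now gives $\chi(P)\le50$. In $F\setminus P$, the out-neighbors of each member form an increasing set: if $a\to u$ and $a\to w$ with $x_u<x_w$ and $y_w<y_u$, then (2) holds. So $\chi(F\setminus P)\le500$ by Lemma 5. ∎

## 5. Proof of the theorem

Put $m=\lceil\log_2 2n\rceil$. By Lemma 1, it suffices to color a tidy family $L$ of at most $n$ shapes with $825\,000\,(1+\log_2m)$ colors. Only the order of the coordinates matters, so assume that all $x_b$ and $r_b$ lie in $\{1,\dots,2n\}$.

Define the *level* $\lambda(b)\in\{1,\dots,m\}$ by
$$2^{\lambda(b)-1}\le r_b-x_b<2^{\lambda(b)}.$$
Let $\mu(b)$ be the largest level among $b$ and its in-neighbors, and put $J(b)=\{\lambda(b),\dots,\mu(b)\}$. Choose $\theta(b)\in J(b)$ divisible by the largest possible power of two, and call that power $2^{\nu(b)}$. The function $\nu$ takes at most $1+\log_2m$ values.

**Step 1: each family $L_k=\{b:\theta(b)=k\}$ is $1650$-colorable.**

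Let $I_j=[\,j2^{k-1},(j+1)2^{k-1})$ and $F_j=\{b\in L_k:x_b\in I_j\}$. For $b\in F_j$ we have $\mu(b)\ge k$. So $b$ or one of its in-neighbors in $L$ has a horizontal arm of length at least $2^{k-1}$, and is therefore long with respect to $I_j$. Lemma 6 gives $\chi(F_j)\le550$.

Every member of $L_k$ has level at most $k$, so its horizontal arm is shorter than $2^k$. Hence there are no edges between $F_i$ and $F_j$ when $|i-j|\ge3$. Three palettes of $550$ colors, used according to $j\bmod3$, give a proper coloring $\varphi_k\colon L_k\to\{1,\dots,1650\}$.

Now assign to each $b\in L$ the *type* $\bigl(\nu(b),\varphi_{\theta(b)}(b)\bigr)$. There are at most $1650\,(1+\log_2m)$ types.

**Step 2: if $a\to b$ and $a,b$ have the same type, then $r_a<r_b$.**

Suppose $r_b<r_a$. Then $\lambda(b)\le\lambda(a)\le\mu(b)$. So $J(a)$ and $J(b)$ both contain $\lambda(a)$, and their union is an interval of integers.

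Since each $\varphi_k$ is proper, $\theta(a)\ne\theta(b)$. These two numbers are odd multiples of $2^\nu$, where $\nu=\nu(a)=\nu(b)$, so a multiple of $2^{\nu+1}$ lies between them. That multiple belongs to $J(a)$ or $J(b)$, contradicting the choice of $\theta(a)$ or $\theta(b)$.

**Step 3: the members of any one type are $500$-colorable.**

Suppose $a,u,w$ have the same type, with $a\to u$, $a\to w$, $x_u<x_w$ and $y_w<y_u$. By Step 2,
$$x_u<x_w<r_a<r_u\quad\text{and}\quad y_w<y_u<y_a<t_w.$$
So $u\to w$, giving a triangle. Hence, within one type, the out-neighbors of each member form an increasing set, and Lemma 5 applies.

Using a separate palette for each type gives
$$\chi(L)\le500\cdot1650\,(1+\log_2m)=825\,000\,(1+\log_2m).\qquad∎$$
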